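\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{thmoneprime}{Theorem 1$'$}
\newtheorem*{thmtwoprime}{Theorem 2$'$}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar u}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{\scshape Screening for a stream of breakthroughs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

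\begin{abstract}
What should a principal do when progress keeps arriving and only her agent sees it? We solve the problem of eliciting a stream of breakthroughs whose number, dates and contents are all private, and any of which may be held back. If each breakthrough raises the marginal cost of giving the agent utility, then a \emph{budget} is optimal: the agent's lifetime utility is fixed in advance, and disclosures affect only when he receives it. Hard evidence is then worthless. A converse shows that the condition is tight. The budget is spent according to a martingale shadow price that rises with silence and falls with disclosure, and such a price characterises optimal mechanisms for arbitrary payoffs when evidence bears a date. For ladders of innovations with general waiting times, a cascade of deadlines is optimal. We apply the results to unemployment insurance with a job ladder.
\end{abstract}

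\section{Introduction}

Progress rarely comes in a single step. A regulated firm finds one way of cutting its emissions, and later another. A worker with one job offer goes on to receive better ones. Whoever first learns of each advance often has reason to keep quiet, since more will be asked of him once it is known.

\citet{CS}, henceforth CS, posed the problem of incentivising the prompt disclosure of such advances. They solved it for a single breakthrough about whose content the agent has no private information, and found that optimal mechanisms have a deadline structure. This paper solves it for a stream of breakthroughs, with the agent privately informed about \emph{when}, \emph{what} and \emph{how many}.

The step from one breakthrough to many changes the nature of the problem. An agent who conceals one advance continues to accumulate others. He can build up a hidden stock and choose the order and timing of its release, and he may know more than the principal about what is still to come. His private information is therefore persistent and of unbounded dimension. The principal has new instruments too, since she can make the reward for one disclosure depend on those that follow. We show that under a natural conflict of interest, she should use none of them.

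\subsection{Overview of model and results}

Ideas arrive at random times and are seen only by the agent. The utility possibility frontier at each date may depend in any way on the ideas received so far. This accommodates heterogeneous, complementary and depreciating innovations, as well as breakthroughs that hasten further breakthroughs. The principal commits to a rule that sets the agent's flow utility as a function of what he has disclosed. We say that there is \emph{marginal conflict} if each idea lowers the slope of the frontier.

A \emph{budget mechanism} gives the agent the same discounted lifetime utility whatever he reports. Our main result, Theorem~\ref{thm:budget}, is that under marginal conflict, budget mechanisms are optimal among all mechanisms, for every arrival law and every level of utility promised to the agent. The screening problem thus collapses to a one-person saving problem. Since a budget remains incentive-compatible when the agent can lie freely, the principal gains nothing from being able to verify disclosures. Marginal conflict is also necessary for this conclusion when the frontier depends only on which kinds of idea have arrived (Proposition~\ref{prop:converse}). The weaker conflict of interest assumed by CS is no longer enough once there are two breakthroughs.

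We then describe how utility is provided over time (Theorem~\ref{thm:price}). The principal acts as if she paid a price for the agent's utility. This price is a martingale which rises while the agent is silent and falls when he discloses, so a graduated deadline begins anew after every disclosure. If evidence bears a date, then the same description characterises optimal mechanisms for arbitrary concave frontiers, with no conflict assumption.

Next we consider ladders, in which breakthroughs come in a known order after independent waiting times with general distributions. Here a weaker conflict condition suffices. It holds in the CS model, and whenever each breakthrough adds one allocation that the agent likes less than the last. Budgets are again optimal, and with finitely many allocations they take the form of a cascade of deadlines (Theorem~\ref{thm:ladder}).

Finally, we derive optimal unemployment insurance for a worker who can hide offers both on and off the job.

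\subsection{Related literature}

We take from CS the description of technology by frontiers, the idea of treating a continuation problem as a frontier, and the unemployment application. Theorems~\ref{thm:budget}--\ref{thm:ladder} are many-breakthrough counterparts of their indifference result, Euler equation and deadline theorem. Our proofs are different, and do not use their results. We do not pursue their distribution-free notion of dominance, and we assume bounded flow utility and atomless arrival times.

The model belongs to the literature on agents who control the principal's options, which begins with \citet{AV}. \citet{GL} solve a static problem with \emph{nested} choice sets, showing that the agent's utility either tracks its complete-information level or is locally constant. They also embed a variant of CS in which the arrival time is known to the agent from the outset. In our model, types are only partially ordered and are learned gradually, so the allocation cannot anticipate them. \citet{BF} study a stream of concealable opportunities with linear payoffs. Those opportunities must be taken at once or lost, so the agent cannot stockpile them. Static precedents for equalising utilities when the first-best would penalise better types include \citet{DH} and \citet{GuL}.

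Budgets are versions of the quotas of \citet{JS} and the discounted quotas of \citet{Fr}; see also \citet{Ch}. In those papers reports are cheap talk, and an agent with state-independent preferences must then receive the same utility from every report that he is expected to make. With evidence, the principal is free to reward disclosure, and the content of Theorem~\ref{thm:budget} is that she does not want to. Persistent private information generally requires one state variable per hidden type \citep{FP}, and exact solutions without transfers have focussed on special processes, such as the two-state chain of \citet{GH}.

The martingale property of the shadow price is the inverse Euler equation of \citet{DM} and \citet{Ro}. Expressing incentives through martingale representation follows \citet{Sa} and \citet{BMRV}, and we use the explicit Poisson formula of \citet{LP11}. The main new step is a pathwise comparison that signs the jumps of the shadow price.

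\subsection{Roadmap}

The model is in \S\ref{sec:model} and the principal's problem in \S\ref{sec:problem}. We establish the optimality of budgets in \S\ref{sec:budget}, characterise the time path of utility in \S\ref{sec:price}, and treat ladders in \S\ref{sec:ladder}. The application is in \S\ref{sec:ui}. The text gives sketches, and the appendices contain the full proofs.

\section{Model}\label{sec:model}

Time $t\in\R_+$ is continuous. A principal (she) and an agent (he) discount at rate $r>0$, and we write $\rho(\dd t)=re^{-rt}\dd t$. The principal can commit, and controls the agent's flow utility $u\in I=[0,\ub]$. The words `increasing' and `decreasing' are meant weakly.

An \emph{idea} is a pair $(t,z)$ of a date and a content $z\in Z$, where $Z$ is a Borel space. A \emph{history} $\omega$ is a counting measure on $\R_+\times Z$ with finitely many ideas in each bounded period. We write $\omega_t$, $\omega_{t-}$ and $\omega_{>t}$ for its restrictions to $[0,t]$, $[0,t)$ and $(t,\infty)$, and $\omega+\delta_{t,z}$ for $\omega$ with one idea added. The true history $\eta$ is a Poisson process with law $\PP$. Its intensity measure $\nu$ is arbitrary, except that $\nu([0,t]\times Z)<\infty$ and $\nu(\{t\}\times Z)=0$ for each $t$. Only the agent observes $\eta$, and he does so in real time.

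The \emph{frontier} $F_t(\omega,u)$ is the highest flow payoff that the principal can attain at $t$, using the ideas in $\omega_t$, while giving the agent $u$. It is jointly measurable, depends on $\omega$ only through $\omega_t$, increases when ideas are added, and is concave and continuous in $u$. We assume that $\E\int\max_u|F_t(\eta,u)|\,\rho(\dd t)<\infty$. An idea affects payoffs only once it has been disclosed. Frontiers are \emph{Lipschitz} iff they share a Lipschitz constant in $u$.

\begin{definition}
There is \emph{marginal conflict} iff
\[
u\mapsto F_t(\omega+\delta_{s,z},u)-F_t(\omega,u)
\]
is decreasing for every $t$, every history $\omega$ and every idea $(s,z)$.
\end{definition}

\subsection{Interpreting the model}

Marginal conflict says that new technology is worth more when the agent bears a greater burden. For instance, let $\ub-u$ be a firm's compliance spending, and let $A_t=\sum_{(s,z)\in\omega_t}ze^{-\gamma(t-s)}$ be its depreciating know-how, where $z\ge0$. The regulator's payoff $f(A_t,\ub-u)$ exhibits marginal conflict whenever know-how and spending are complements.

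A single breakthrough with continuous distribution $G$ of unbounded support is the case in which $\nu([0,t]\times Z)=-\log(1-G(t))$ and only the first idea matters.

Although ideas arrive independently, breakthroughs need not. Suppose that breakthroughs of content $z$ arrive at a bounded rate $h_t(\beta,z)$, relative to a finite measure on contents, which increases in the set $\beta$ of earlier breakthroughs. This covers both knowledge spillovers and an agent who privately learns how fertile his field is. Give each idea a second mark $v$, uniform on $[0,\sup h]$, and count it as a breakthrough iff $v\le h_t(\beta,z)$. This is the usual Poisson embedding \citep{BM}. An extra idea can only enlarge the set of breakthroughs, so marginal conflict for breakthroughs implies marginal conflict for ideas.\footnote{Theorem~\ref{thm:budget} is unaffected if the agent sees only breakthroughs. Given these, the failed ideas form a Poisson process on $\{v>h_t\}$, so he can simulate them, together with the second marks, and imitate any omission. Conversely, averaging a budget mechanism over these unobserved variables yields a budget mechanism that is no worse, by concavity.}

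\subsection{Discussion of the assumptions}

\paragraph{Evidence.}
A \emph{reporting strategy} produces a reported history $\hat\eta$ in real time, possibly at random. We assume only that the agent can \emph{omit}, meaning pass over any idea as it arrives. He may also be able to postpone ideas, to misdescribe them, or to invent them. (In the last cases, we suppose that the principal can still deliver the flow utility she promised.) Evidence is \emph{dated} iff omission is all that he can do. This describes evidence that reveals when it was obtained, since the principal can then ignore late disclosures.

\paragraph{Cumulative progress.}
Having an idea never deprives the agent of a later one. This rules out a one-off breakthrough of privately known quality, where a minor advance pre-empts a major one. We leave that case open, as well as the case of arbitrary frontiers with undated evidence.

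\subsection{Mechanisms and incentive-compatibility}

A \emph{mechanism} is a measurable map $(t,\omega)\mapsto x_t(\omega)\in I$ that depends on the reported history $\omega$ only through $\omega_t$. The agent's lifetime utility is
\[
U^x(\omega)=\int_0^\infty x_t(\omega)\,\rho(\dd t).
\]

\begin{definition}
A mechanism $x$ is \emph{incentive-compatible (IC)} iff $\E U^x(\hat\eta)\le\E U^x(\eta)$ for every feasible reporting strategy.
\end{definition}

Richer schemes add nothing to what follows. Given any scheme, with arbitrary messages and randomisation, and a best reply of the agent, let $x_t(\omega)$ be his expected flow utility when the true history is $\omega$. He could have played that best reply while ignoring some of his ideas, so no omission is profitable under $x$. The principal does at least as well under $x$, because frontiers are concave and increasing in $\omega$. Our upper bounds on her payoff use only the unprofitability of omissions.

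\section{The principal's problem}\label{sec:problem}

The principal's payoff from an IC mechanism is
\[
\Pi(x)=\E\int_0^\infty F_t(\eta,x_t(\eta))\,\rho(\dd t),
\]
and a mechanism is \emph{optimal} iff it maximises $\Pi$ among IC mechanisms.

For a square-integrable function $H$ of the history, let
\[
\nabla H(\omega;t,z)=\E\bigl[H(\omega_{t-}+\delta_{t,z}+\eta_{>t})-H(\omega_{t-}+\eta_{>t})\bigr].
\]
This is the jump in the conditional expectation of $H$ when the idea $(t,z)$ arrives. In particular, $\nabla U^x$ is the agent's \emph{reward} for disclosing it. Relations such as $\nabla H\ge0$ are meant $\PP\otimes\nu$-almost everywhere.

\begin{lemma}\label{lem:ic}
Every IC mechanism satisfies $\nabla U^x\ge0$. If evidence is dated, then the converse holds too.
\end{lemma}

When ideas can be postponed, non-negative rewards are far from sufficient for IC, since the agent can wait for a reward to rise, or time one disclosure to raise the reward for another. We nevertheless study the \emph{relaxed problem} of maximising $\Pi$ subject only to $\nabla U^x\ge0$.

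\section{Budget mechanisms}\label{sec:budget}

\begin{definition}
A mechanism $x$ is a \emph{budget mechanism}, with budget $y\in I$, iff $U^x(\omega)=y$ for every history $\omega$.
\end{definition}

Such a mechanism keeps an account with opening balance $X_0=y$. The balance earns interest and is debited with the agent's flow utility, so that $\dot X_t=r(X_t-x_t)$, and it must stay in $I$. Disclosures change the rate of spending, but never cause the balance to jump. A budget mechanism is IC whatever the agent believes and whatever he is able to report.

\subsection{Budgets are optimal}

\begin{theorem}\label{thm:budget}
Under marginal conflict, some budget mechanism is optimal. Moreover, for each $y\in I$, a budget mechanism maximises $\Pi$ among the IC mechanisms that give the agent expected utility $y$. If frontiers are strictly concave, then these maximisers are unique up to null sets.
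\end{theorem}

Thus the principal need only decide how much to promise, and then spend it as a consumer would who faced shocks to his marginal utility. Her payoff is the same whether the agent can merely omit or can say anything he likes.

\begin{proof}[Sketch proof]
Take the best mechanism with budget $y$, and let $m(\omega)$ be the multiplier on the constraint $U(\omega)=y$. At date $t$, the principal behaves as if utility cost $M_t=\E(m\mid\eta_t)$ per unit. By concavity, the gain from switching to another mechanism $x'$ with expected utility $y$ is at most
\[
\Cov(m,U^{x'})=\E\int\nabla m\,\nabla U^{x'}\,\dd\nu .
\]
Since IC requires $\nabla U^{x'}\ge0$, it suffices that $\nabla m\le0$.

Compare two histories which differ by one idea at date $s$, and which share all their other ideas. They have the same balance at $s$. By marginal conflict, the history with the extra idea can spend faster only at moments when its price is weakly lower. Now stop at the first moment when its cumulative spending is about to overtake that of the other history. Its price is weakly lower at that moment. Prices are martingales, so it was weakly lower at $s$ too.
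\end{proof}

The proof in Appendix~\ref{app:budget} replaces the budget constraint by a quadratic penalty. This supplies the multiplier, and deals with paths on which no overtaking occurs.

\subsection{The role of marginal conflict}

\begin{proposition}\label{prop:converse}
Let $Z$ be finite, and let $F_t(\omega,u)=f(S,u)$, where $S\subseteq Z$ is the set of contents in $\omega_t$. Suppose that the agent cannot report a content before it has arrived. If marginal conflict fails, then for some $\nu$ and $y$, an IC mechanism with expected utility $y$ is strictly better than every mechanism with budget $y$.
\end{proposition}

With one breakthrough, CS show that the agent is optimally kept indifferent provided only that the breakthrough lowers the peak of the frontier. That does not extend to two breakthroughs, even when the principal chooses $y$ freely.

\begin{example}\label{ex:peaks}
In the setting of Proposition~\ref{prop:converse}, let $Z=\{a,b\}$, $\ub=6$ and $f(S,u)=k_S-\frac12\gamma_S(u-u^S)^2$. For $S=\varnothing,\{a\},\{b\},\{a,b\}$, let $(u^S,\gamma_S)$ equal $(5,\frac12),(4,3),(2,2),(1,1)$, and choose the constants $k_S$ so that $f$ increases in $S$. Each idea lowers the peak. Let each content arrive with probability $\frac12$ during a short initial period, and never afterwards. As this period shrinks, the best budget payoff tends to $\max_y\frac14\sum_Sf(S,y)$. The maximum is at $y=3$, where the four slopes are $1,3,-2,-2$. Raising the agent's utility slightly if he discloses $a$ is IC, and benefits the principal at rate $(3-2)/4>0$. So no budget mechanism is optimal if the period is short enough.
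\end{example}

\subsection{The size of the budget}

Write $V^\nu(y)$ for the principal's best payoff from budget $y$ under the intensity $\nu$.

\begin{proposition}\label{prop:mcs}
Under marginal conflict, if $\nu\le\nu'$ both satisfy our assumptions, then $V^{\nu'}-V^\nu$ is decreasing. Hence the least and greatest optimal budgets are lower under $\nu'$.
\end{proposition}

So the agent is worse off when faster progress is expected, although he is fully insured against the progress that actually occurs. Both propositions are proved in Appendix~\ref{app:props}.

\section{Optimal mechanisms in general}\label{sec:price}

We now describe the time path of utility. Call a process $M$ a \emph{shadow price} iff it is an $L^2$-bounded martingale in the filtration of $\eta$, starts at $M_0=0$, and has no upward jumps. Such a process falls when an idea arrives, and to compensate, it rises continuously between ideas. Write $W^x_t=\E(U^x\mid\eta_t)$ for the agent's expected lifetime utility.

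\begin{theorem}\label{thm:price}
Let frontiers be Lipschitz, and suppose either that there is marginal conflict or that evidence is dated. Then an optimal mechanism exists. An IC mechanism $x$ is optimal iff there is a shadow price $M$ such that, almost surely,
\begin{enumerate}
\item[(i)] $x_t\in\argmax_{u\in I}\{F_t(\eta,u)-M_tu\}$ for almost every $t$, and
\item[(ii)] $M$ and $W^x$ never jump at the same time.
\end{enumerate}
\end{theorem}

Condition (ii) says that a disclosure may earn a reward or a price cut, but never both. Under marginal conflict, the optimal budget mechanism uses only price cuts. Without it, the principal rewards some disclosures, and she does so just enough to leave the price unchanged. This is a dynamic counterpart of the dichotomy in \citet{GL}.

\begin{proof}[Sketch proof]
In either case, the relaxed problem has an IC solution. A mechanism that nearly satisfies $\nabla U^x\ge0$ can be repaired at a cost proportional to the violation, so the constraint has a square-integrable multiplier $m$. Conditions (i) and (ii) are the Kuhn--Tucker conditions, with $M_t=\E(m\mid\eta_t)$.
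\end{proof}

The proof is in Appendix~\ref{app:price}. With one breakthrough at time $\tau$, smooth frontiers $F^0,F^1$ and interior utilities, the price is $F^{0\prime}(x_t)$ before $\tau$ and $F^{1\prime}(X_\tau)$ afterwards. The martingale property is then the Euler equation of CS, and $M_0=0$ is their initial condition. Their graduated deadline is a consequence of the rising price, and so it recurs throughout the stream:

\begin{corollary}
In the setting of Theorem~\ref{thm:price}, suppose that the frontier is strictly concave and changes only when an idea arrives. Then the optimal flow utility starts at the peak of the initial frontier, and decreases between any two consecutive ideas.
\end{corollary}

This holds because the maximiser in (i) is continuous and decreasing in $M_t$.

\section{Deadline cascades}\label{sec:ladder}

Marginal conflict typically fails when a breakthrough adds a single new allocation, because the new frontier is then steeper than the old one to the left of that allocation. We now show that budgets remain optimal in such cases if breakthroughs come in a known order.

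In a \emph{ladder}, there are $n$ breakthroughs. The waiting times $\xi_1,\dots,\xi_n$ between them are independent, with continuous and strictly increasing distribution functions $G_1,\dots,G_n$ on $\R_+$, where $G_k(0)=0$. After $k$ breakthroughs, the frontier is a concave and Lipschitz function $F^k$ on $I$, with $F^0\le\dots\le F^n$. The agent discloses breakthroughs in order, each at any time after it occurs, and they continue to occur while he is silent. Mechanisms, budgets, IC and optimality are defined as before.

\begin{definition}
A ladder has \emph{nested conflict} iff there are numbers $\ub\ge a_0\ge\dots\ge a_{n-1}\ge a_n=0$ such that $F^0$ is increasing on $[0,a_0]$, and for each $k<n$, the gain $F^{k+1}-F^k$ is increasing on $[0,a_{k+1}]$ and decreasing on $[a_k,\ub]$.
\end{definition}

For $n=1$, this holds automatically if $\ub$ is the peak $u^0$ of $F^0$, and CS show that higher utilities are never used in their model. For any $n$, it holds if the $k$th breakthrough adds one allocation giving the agent $u^k$, where $u^0>u^1>\dots>u^n$.\footnote{Here $F^{k+1}$ is the concave envelope of $F^k$ and one point. The gain is non-negative and vanishes outside an interval around $u^{k+1}$. Within that interval, it is convex on each side of $u^{k+1}$, and vanishes at any endpoint other than $u^{k+1}$. So it increases up to $u^{k+1}$ and decreases afterwards, and we may take $a_k=u^{k+1}$ for $k<n$.}

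\begin{theorem}\label{thm:ladder}
In a ladder with nested conflict, there is an optimal mechanism which is a budget mechanism, and in which flow utility decreases between consecutive disclosures. If the frontiers are piecewise affine, then it may be chosen so that after the $k$th disclosure, and until the next, flow utility follows a step function with finitely many steps. Each value of this function, except possibly the last, is a kink of $F^k$ or equals $\ub$.
\end{theorem}

With finitely many allocations, the kinks are pure allocations. So after each disclosure, the principal announces a finite list of deadlines. Each time one passes in silence, she moves to an allocation that the agent likes less. A new disclosure replaces the list by another of the same present value. When $n=1$ and $F^0$ is affine on $[0,u^0]=I$, there is a single deadline, as in CS.

\begin{proof}[Sketch proof]
The agent can postpone one disclosure and all later ones by the same amount. If we impose only the resulting constraints, then each rung becomes a one-breakthrough problem, whose new frontier is the value of the remaining ladder. This problem has marginal conflict above some floor, so Theorem~\ref{thm:budget} applies there, and the balance never falls below the floor. Nested conflict ensures that the floors decline along the ladder, so each rung hands over a balance at which the next rung uses a budget too. The result is a budget mechanism, which also satisfies all the neglected constraints.
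\end{proof}

The proof is in Appendix~\ref{app:ladder}.

\section{Application to unemployment insurance}\label{sec:ui}

We add a job ladder to the unemployment model of CS. A worker receives wage offers $z\in[0,\bar w]$ according to a Poisson process, whether or not he is employed. Offers remain open, and he can hide or postpone any of them. The state observes his wage and hours in any job that he takes.

His flow utility is $\phi(C)-\kappa(\ell)$, where $C$ is consumption and $\ell$ is labour. Both functions are continuous, strictly increasing and unbounded, vanish at zero, and are differentiable on $(0,\infty)$. The function $\phi$ is strictly concave with $\phi'(0+)=\infty$ and $\phi'(\infty)=0$, and $\kappa$ is strictly convex with $\kappa'(0+)=0$. The state values his utility plus $\lambda>0$ times net revenue. If $w$ is the best offer so far, with $w=0$ if there is none, then the frontier is
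\[
f(w,u)=u+\lambda\max_{\ell\ge0}\bigl\{w\ell-\psi(u+\kappa(\ell))\bigr\},\qquad\text{where }\psi=\phi^{-1}.
\]

\begin{proposition}\label{prop:ui}
The optimal scheme is unique up to null sets, and gives the worker the same lifetime utility whatever offers he receives. Between offers, consumption decreases and labour increases. When an offer is disclosed, consumption weakly jumps up.
\end{proposition}

The proof is in Appendix~\ref{app:ui}. Benefits decline during unemployment, as in \citet{SW} and \citet{HN}, although here there is no search effort to incentivise. The same logic continues on the job: a worker whose career stalls sees his consumption fall, since he might be sitting on a better offer.

\appendix
\section*{Appendices}

\section{Background and notation}\label{app:background}

We use two facts about Poisson processes. The first is the Mecke equation \citep[Theorem 4.1]{LP17}: for measurable $h\ge0$,
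\[
\E\int h(\eta;t,z)\,\eta(\dd(t,z))=\E\int h(\eta+\delta_{t,z};t,z)\,\nu(\dd(t,z)).
\]
The second \citep[Theorem 3.1 and Proposition 2.4]{LP11} is that for $H,H'\in L^2(\PP)$, we have $\nabla H\in L^2(\PP\otimes\nu)$ and
\begin{align}
\E(H\mid\eta_t)&=\E H+\int_{[0,t]\times Z}\nabla H\,\dd(\eta-\nu),\label{eq:rep}\\
\Cov(H,H')&=\E\int\nabla H\,\nabla H'\,\dd\nu.\label{eq:cov}
\end{align}
Call $k(\omega;t,z)$ \emph{predictable} if it depends on $\omega$ only through $\omega_{t-}$. If such a $k$ is square-integrable, then $\nabla\int k\,\dd(\eta-\nu)=k$, by the isometry for stochastic integrals. By the Mecke equation, a predictable set is $\PP\otimes\nu$-null iff almost surely no idea falls in it. Hence the martingale \eqref{eq:rep} has no upward jumps iff $\nabla H\le0$, and it then increases between ideas. We use right-continuous versions of martingales.

The set $\cX$ of mechanisms is a bounded, closed and convex subset of $L^2(\rho\otimes\PP)$, so is weakly sequentially compact. The map $x\mapsto U^x$ is linear and continuous into $L^2(\PP)$. The payoff $\Pi$ is bounded, concave and norm-continuous, hence weakly upper semi-continuous.

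Let $Y$ be either $\R$ or a singleton $\{y\}\subseteq I$, and define
\[
\cK_Y=\{H\in L^2(\PP):\nabla H\ge0,\ \E H\in Y\},\qquad
\Pi_Y^*=\sup\{\Pi(x):U^x\in\cK_Y\}.
\]
We call the latter the \emph{$Y$-relaxed problem}. The set $\cK_Y$ is closed and convex, so the supremum is attained. None of the arguments below uses the monotonicity of $F$ in $\omega$, or the normalisation $\min I=0$.

For $m\in L^2(\PP)$, put $M_t(\omega)=\E\,m(\omega_t+\eta_{>t})$, a version of $\E(m\mid\eta_t)$. Since $\E(mU^x)=\E\int M_tx_t\,\dd\rho$, a mechanism maximises $\Pi(x)-\E(mU^x)$ on $\cX$ iff
\begin{equation}\label{eq:point}
x_t(\omega)\in\argmax_{u\in I}\{F_t(\omega,u)-M_t(\omega)u\}\quad\text{for $\rho\otimes\PP$-a.e. }(t,\omega).
\end{equation}
(For necessity, switch to a fixed rational $u$ wherever it does strictly better.)

\begin{lemma}[closing the account]\label{lem:close}
For any mechanism $x$ and $y\in I$, there is a mechanism $\tilde x$ with budget $y$ such that $\int|x-\tilde x|\,\dd\rho=|U^x-y|$ at every history.
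\end{lemma}

\begin{proof}
Follow $x$ until the remainder $y-\int_0^tx\,\dd\rho$ first equals $0$ or $\ub e^{-rt}$, and thereafter provide $0$ or $\ub$, respectively. If this never happens, then $U^x=y$. In every case $U^{\tilde x}=y$, and $x-\tilde x$ has constant sign.
\end{proof}

In particular, a mechanism with $U^x=y$ almost surely agrees almost everywhere with a budget mechanism. So a best mechanism with budget $y$ exists, by weak compactness.

\begin{lemma}[exchange]\label{lem:swap}
Let $F,F'$ be two families of frontiers such that $F'_t(\omega,\cdot)-F_t(\omega,\cdot)$ is always decreasing. Let $V(y),V'(y)$ be the best payoffs from budget $y$ under each. Then $V'-V$ is decreasing.
\end{lemma}

\begin{proof}
Take $y<y'$, and let $x$ and $x'$ attain $V(y)$ and $V'(y')$. At every history, $\int(x'-x)^+\dd\rho\ge y'-y$. Let $e_t=(x'_t-x_t)^+$ until $\int_0^te\,\dd\rho$ reaches $y'-y$, and $e_t=0$ afterwards. Then $x+e$ has budget $y'$ and $x'-e$ has budget $y$. Whenever $e_t>0$, the two flows are exchanged, with $F$ receiving the higher one, and this does not lower the sum of the two payoffs. So $V(y')+V'(y)\ge V(y)+V'(y')$.
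\end{proof}

\section{Proof of Lemma~\ref{lem:ic}}

Write $U=U^x$. Call an idea \emph{bad} if $\nabla U<0$ there, and let $b$ be the predictable indicator that an idea is bad and that no earlier idea was. By the Mecke equation, omitting the first bad idea changes the agent's payoff by
\[
\E\int b\,[U(\eta)-U(\eta+\delta_{t,z})]\,\dd\nu=-\E\int b\,\nabla U\,\dd\nu .
\]
IC therefore requires $\E\int b\,\dd\nu=0$. This is the probability that a bad idea ever arrives, so $\nabla U\ge0$.

Conversely, let $\nabla U\ge0$, and let $\hat\eta\le\eta$ result from omissions. Fix $T$, and put $W_T(\omega)=\E\,U(\omega_T+\eta_{>T})$. For all $\omega_T$ outside some null set $N$, we have $\nabla U(\omega;\cdot)\ge0$ $\nu$-a.e. on $[0,T]\times Z$, and
\[
W_T(\omega)=\E U+\int_{[0,T]\times Z}\nabla U(\omega;\cdot)\,\dd(\omega-\nu).
\]
The expected number of subsets of $\eta_T$ that lie in $N$ is $e^{\nu([0,T]\times Z)}\PP(\eta_T\in N)=0$. So both properties hold almost surely at $\omega=\hat\eta$. The process $h=\nabla U(\hat\eta;\cdot)$ is bounded and is predictable for the agent. Integrating over $[0,T]\times Z$, we therefore have
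\[
\E\int h\,\dd\hat\eta\le\E\int h^+\dd\eta=\E\int h^+\dd\nu=\E\int h\,\dd\nu ,
\]
so that $\E W_T(\hat\eta)\le\E U$. Since $|U-W_T|\le\ub e^{-rT}$ everywhere, letting $T\to\infty$ gives IC. \qed

\section{Generalisation and proof of Theorem~\ref{thm:budget}}\label{app:budget}

\begin{thmoneprime}
Under marginal conflict, a budget mechanism solves the $Y$-relaxed problem.
\end{thmoneprime}

Theorem~\ref{thm:budget} follows, since IC mechanisms satisfy $\nabla U^x\ge0$ and budget mechanisms are IC. For uniqueness, note that every IC maximiser then solves the relaxed problem, which has a convex constraint set and a strictly concave objective.

\begin{proof}
\emph{Step 1: a penalised problem.} Fix $\eps>0$. By weak compactness, some $(x,y)$ maximises
\[
\Pi(x)-\frac1{2\eps}\E(U^x-y)^2\quad\text{on }\cX\times(Y\cap I).
\]
Let $m=(U^x-y)/\eps$, a bounded function defined at every history. Take any $(x',y')\in\cX\times(Y\cap I)$. Moving a fraction $\alpha$ of the way towards it, using the concavity of $\Pi$, and letting $\alpha\downarrow0$ yields
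\begin{equation}\label{eq:foc}
\Pi(x')-\E[m(U^{x'}-y')]\le\Pi(x)-\E[m(U^x-y)]=\Pi(x)-\frac1\eps\E(U^x-y)^2.
\end{equation}
Taking $y'=y$ shows that \eqref{eq:point} holds.

\emph{Step 2: $\nabla m\le0$.} The histories at which the inclusion in \eqref{eq:point} fails on a non-null set of times form a $\PP$-null set. By the Mecke equation, for $\nu$-a.e. $(s,z)$, the history $\eta'=\eta+\delta_{s,z}$ almost surely lies outside this set. Fix such an $(s,z)$. For $t\in[s,\infty]$, define
\[
D_t=\E[m(\eta')-m(\eta)\mid\eta_t]\quad\text{and}\quad
R_t=\int_s^t[x_q(\eta)-x_q(\eta')]\,\rho(\dd q).
\]
Then $D$ is a bounded martingale. Almost surely, $D_s=\nabla m(\eta;s,z)$, and $D_t=M_t(\eta')-M_t(\eta)$ for almost every $t$. The process $R$ is adapted and continuous, with $R_s=0$. Since $x(\eta)$ and $x(\eta')$ agree before $s$, we have $D_\infty=-R_\infty/\eps$.

Let $t\ge s$ be a time at which \eqref{eq:point} holds at both histories, and suppose that $u'=x_t(\eta')$ exceeds $u=x_t(\eta)$. Then
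\[
M_t(\eta')(u'-u)\le F_t(\eta',u')-F_t(\eta',u)\le F_t(\eta,u')-F_t(\eta,u)\le M_t(\eta)(u'-u),
\]
where the middle inequality is marginal conflict. Thus, almost surely and for almost every $t\ge s$,
\begin{equation}\label{eq:cross}
x_t(\eta')>x_t(\eta)\quad\text{implies}\quad D_t\le0.
\end{equation}

Consider the stopping time $\sigma=\inf\{t\ge s:R_t<0\}$. If $\sigma=\infty$, then $R_\infty\ge0$, so $D_\infty\le0$. If $\sigma<\infty$, then $R_\sigma=0$, and $R$ is negative at times arbitrarily soon after $\sigma$. Every interval $(\sigma,\sigma+\gamma)$ with $\gamma>0$ therefore contains a non-null set of times at which $x_t(\eta')>x_t(\eta)$. By \eqref{eq:cross} and right-continuity, $D_\sigma\le0$. Optional stopping now gives $D_s\le0$ almost surely, as claimed.

\emph{Step 3: removing the penalty.} Let $U^{x'}\in\cK_Y$, and put $y'=\E U^{x'}$. By \eqref{eq:cov} and Step 2,
\[
\E[m(U^{x'}-y')]=\E\int\nabla m\,\nabla U^{x'}\,\dd\nu\le0.
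\]
Writing $(x^\eps,y^\eps)$ for the maximiser of Step 1, we deduce from \eqref{eq:foc} that
\[
\Pi_Y^*\le\Pi(x^\eps)-\frac1\eps\E\bigl(U^{x^\eps}-y^\eps\bigr)^2 .
\]
As $\Pi$ is bounded, $U^{x^\eps}-y^\eps\to0$ in $L^2(\PP)$ as $\eps\to0$. Along some sequence $\eps\to0$, $(x^\eps,y^\eps)$ converges weakly to a limit $(x,y)$. Then $U^x=y\in Y$ almost surely, and $\Pi(x)\ge\Pi_Y^*$ by upper semi-continuity. By Lemma~\ref{lem:close}, $x$ agrees almost everywhere with a budget mechanism.
\end{proof}

\section{Proofs of Propositions \ref{prop:converse} and \ref{prop:mcs}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
There are $S$ and $S'=S\cup\{z\}$ such that $f(S',\cdot)-f(S,\cdot)$ is not decreasing. So there is an interior $y$ at which both frontiers are differentiable and the first has the greater slope. Hence for some small $d>0$,
\begin{equation}\label{eq:bet}
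f(S',y+d)+f(S,y-d)>f(S',y)+f(S,y).
\end{equation}
Let $\nu$ be uniform in time on $[0,\Delta]$ and zero afterwards. Let it give mass $1/\Delta$ to each content in $S$, mass $\log2$ to $z$, and none to other contents. As $\Delta\to0$, the final set of contents equals each of $S$ and $S'$ with probability tending to $\frac12$.

Consider the mechanism that provides $y$ until $\Delta$, and thereafter provides $y+d$ if $z$ was reported by $\Delta$ and $y-d$ if not. It is IC and gives expected utility $y$. Its payoff tends to half the left side of \eqref{eq:bet}.

Under any mechanism with budget $y$, the balance at $\Delta$ is within $\ub(1-e^{-r\Delta})$ of $y$, and the frontier does not change after $\Delta$. By Jensen's inequality, the payoff is at most half the right side of \eqref{eq:bet}, plus a term that vanishes with $\Delta$. (This estimate is uniform in $y$, which justifies the limit in Example~\ref{ex:peaks}.)
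\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mcs}]
Let $\eta^1,\eta^2$ be independent Poisson processes with intensities $\nu$ and $\nu'-\nu$, viewed as one stream of labelled ideas. By marginal conflict, Lemma~\ref{lem:swap} applies to the frontiers $F_t(\omega^1,\cdot)$ and $F_t(\omega^1+\omega^2,\cdot)$. Their budget values are $V^\nu$ and $V^{\nu'}$. Indeed, averaging a budget mechanism over $\eta^2$ in the first case, or over the labels in the second, preserves the budget and does not lower the payoff. So $V^{\nu'}-V^\nu$ is decreasing. If $y$ maximises $V^\nu$ and $y'>y$ maximises $V^{\nu'}$, it follows that each maximises both, which gives the last claim.
\end{proof}

\section{Generalisation and proof of Theorem~\ref{thm:price}}\label{app:price}

In this appendix, frontiers have Lipschitz constant $L$, and no conflict assumption is made.

\begin{lemma}[repair]\label{lem:repair}
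For any mechanism $x$ and $H\in\cK_Y$, there is a mechanism $\tilde x$ with $U^{\tilde x}\in\cK_Y$ and $\E\int|x-\tilde x|\,\dd\rho\le\E|U^x-H|$.
\end{lemma}

\begin{proof}
Write $U=U^x$. If $\E H<0$ or $\E H>\ub$, then $Y=\R$, and $\tilde x\equiv0$ or $\tilde x\equiv\ub$ will do. So let $\E H\in I$. Define
\[
\underline b_t=\int_0^tx\,\dd\rho\quad\text{and}\quad\bar b_t=\underline b_t+\ub e^{-rt},
\]
both of which tend to $U$. Let $B$ solve
\[
B_t=\E H+\int_{[0,t]\times Z}\min\{\nabla H(\eta;s,z),\ \bar b_s-B_{s-}\}\,(\eta-\nu)(\dd(s,z))
\]
up to the first time $\sigma$ at which $B_t\notin(\underline b_t,\bar b_t)$, and stay constant afterwards. Between ideas this is an ordinary integral equation with a Lipschitz integrand, so it has a unique solution. The process $B$ is a bounded martingale, whose jumps are non-negative and never overshoot $\bar b$. So $B_\sigma\in\{\underline b_\sigma,\bar b_\sigma\}$ if $\sigma<\infty$, and $B_\sigma=U$ otherwise.

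Let $A$ be the event that $\sigma<\infty$ and $B_\sigma=\underline b_\sigma$. Let $\tilde x$ equal $x$ before $\sigma$, and afterwards equal $0$ on $A$ and $\ub$ off $A$. Then $U^{\tilde x}=B_\sigma$, which has mean $\E H$ and belongs to $\cK_Y$. Moreover, $\int|x-\tilde x|\,\dd\rho$ equals $U-B_\sigma$ on $A$, and $B_\sigma-U$ off $A$.

A truncated jump takes $B$ to $\bar b$ and stops it. So on $A$, the process $B$ has the same jumps up to $\sigma$ as the martingale $H_t=\E(H\mid\eta_t)$, and a smaller compensator. Thus $B_\sigma\ge H_\sigma$ on $A$, whence $\E(B_\sigma\1_A)\ge\E(H\1_A)$. Therefore
\begin{align*}
\E\int|x-\tilde x|\,\dd\rho&=2\E[(U-B_\sigma)\1_A]-\E(U-B_\sigma)\\
&\le2\E[(U-H)\1_A]-\E(U-H)\le\E|U-H|.\qedhere
\end{align*}
\end{proof}

\begin{thmtwoprime}
There is an $m\in L^2(\PP)$ with $\nabla m\le0$ such that every solution $x$ of the $Y$-relaxed problem satisfies \eqref{eq:point} and $\nabla m\,\nabla U^x=0$. If $Y=\R$, then $\E m=0$.
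\end{thmtwoprime}

\begin{proof}
Let $\Phi(m;x,H)=\Pi(x)-\E[m(U^x-H)]$ for $\|m\|_2\le L$ and $(x,H)\in\cX\times\cK_Y$. By Lemma~\ref{lem:repair},
\[
\min_m\Phi(m;x,H)=\Pi(x)-L\|U^x-H\|_2\le\Pi_Y^* .
\]
The function $\Phi$ is concave in $(x,H)$. It is affine and weakly continuous in $m$, which ranges over a weakly compact convex set. By the minimax theorem of \citet{Fan}, there is an $m$ such that
\begin{equation}\label{eq:saddle}
\Pi(x')-\E[m(U^{x'}-H)]\le\Pi_Y^*\quad\text{for all }(x',H)\in\cX\times\cK_Y.
\end{equation}
We may add to $H$ any positive multiple of $\int(\nabla m)^+\dd(\eta-\nu)$. By \eqref{eq:cov}, this forces $(\nabla m)^+=0$. If $Y=\R$, then we may also add any constant, which forces $\E m=0$.

Let $x$ solve the relaxed problem, and take $H$ to be the constant $y=\E U^x$. Since $\Cov(m,U^x)\le0$, \eqref{eq:saddle} gives
\[
\Pi(x')-\E[m(U^{x'}-y)]\le\Pi(x)\le\Pi(x)-\E[m(U^x-y)]\quad\text{for all }x'\in\cX.
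\]
So \eqref{eq:point} holds. Taking $x'=x$ shows that $\Cov(m,U^x)=0$, so $\nabla m\,\nabla U^x=0$ by \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
The $\R$-relaxed problem has an IC solution, by Theorem~1$'$ under marginal conflict, and by Lemma~\ref{lem:ic} under dated evidence. So optimal mechanisms exist, and each solves the relaxed problem. Theorem~2$'$ then delivers (i) and (ii) with $M_t=\E(m\mid\eta_t)$.

Conversely, let an IC mechanism $x$ satisfy (i) and (ii), and put $m=M_\infty$. Then $\E m=0$, $\nabla m\le0$ and $\nabla m\,\nabla U^x=0$. For any IC $x'$, Lemma~\ref{lem:ic}, \eqref{eq:cov} and (i) give
\[
\Pi(x')\le\Pi(x')-\E(mU^{x'})\le\Pi(x)-\E(mU^x)=\Pi(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ladder}}\label{app:ladder}

Write $w_k(\xi_1,\dots,\xi_k)=\E(U^x\mid\xi_1,\dots,\xi_k)$, and let $\xi_k'$ be an independent copy of $\xi_k$. Call a mechanism \emph{delay-proof} iff for every $k$,
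\[
w_k(\xi_1,\dots,\xi_{k-1},\xi_k)\ge w_k(\xi_1,\dots,\xi_{k-1},\xi_k')\quad\text{almost surely on }\{\xi_k<\xi_k'\}.
\]
Every IC mechanism is delay-proof. Otherwise the agent could draw $\xi_k'$ himself and, whenever the inequality fails, postpone the $k$th and all later disclosures by $\xi_k'-\xi_k$.

A \emph{$k$-mechanism} is a mechanism for the ladder that starts at date zero with frontier $F^k$ and has waiting times $\xi_{k+1},\dots,\xi_n$. Write $F^-$ for the left derivative of a concave function $F$. By backward induction on $k$, we construct a concave Lipschitz function $V_k$ on $I$ and a floor $c_k\in[0,a_k]$ with three properties:
\begin{enumerate}
\item[(a)] A delay-proof $k$-mechanism with expected utility $y$ pays the principal at most $V_k(y)$.
\item[(b)] For $y\ge c_k$, the payoff $V_k(y)$ is attained by a $k$-mechanism with budget $y$ that has the form stated in the theorem and depends measurably on $y$.
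\item[(c)] $V_k-F^k$ is decreasing on $[c_k,\ub]$. If $c_k>0$, then $F^{k-}(c_k)$ is a supergradient of $V_k$ at $c_k$.
\end{enumerate}
This suffices. If $c_0>0$, then $F^{0-}(c_0)\ge0$ since $c_0\le a_0$. So in any case $V_0$ has a maximiser in $[c_0,\ub]$, and the corresponding mechanism from (b) is optimal by (a).

For $k=n$, take $V_n=F^n$ and $c_n=0$, and use Jensen's inequality. Now let $k<n$, and assume (a)--(c) for $k+1$.

\emph{Step 1: the floor.} The function $V_{k+1}-F^k=(V_{k+1}-F^{k+1})+(F^{k+1}-F^k)$ is decreasing on $[a_k,\ub]$. Let $c=c_k$ be the least point of $[c_{k+1},a_k]$ such that it is decreasing on $[c,\ub]$.

Suppose that $c>0$. We claim that $p=F^{k-}(c)$ is a supergradient of $V_{k+1}$ at $c$. For $u>c$, we have
\[
V_{k+1}(u)-V_{k+1}(c)\le F^k(u)-F^k(c)\le p(u-c),
\]
so it remains to show that $V_{k+1}^-(c)\ge p$. If $c>c_{k+1}$ and this failed, then by the left-continuity of left derivatives, $V_{k+1}-F^k$ would be decreasing just to the left of $c$, contrary to the minimality of $c$. If $c=c_{k+1}$, then $V_{k+1}^-(c)\ge F^{(k+1)-}(c)\ge p$, by (c) and because $F^{k+1}-F^k$ is increasing on $[0,a_{k+1}]$.

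Let $\hat F$ and $\hat V$ agree with $F^k$ and $V_{k+1}$ on $[c,\ub]$. If $c>0$, continue them affinely with slope $p$ on $[0,c]$. They are concave and Lipschitz, they lie above $F^k$ and $V_{k+1}$, and $\hat V-\hat F$ is decreasing on $I$.

\emph{Step 2: an auxiliary stream.} Consider the model of \S\ref{sec:model} with a single content and $\nu([0,t])=-\log(1-G_{k+1}(t))$, so that the first idea arrives at a time $\tau\sim G_{k+1}$. Let the frontier be $\hat F$ before $\tau$ and $\hat V$ afterwards. There is marginal conflict. Define $V_k(y)$ as the best payoff from budget $y$ in this stream. It is concave, and it is Lipschitz by Lemma~\ref{lem:close}.

\emph{Step 3: property (a).} Take a delay-proof $k$-mechanism with expected utility $y$. Let $g_t$ be its flow before the next disclosure, and let $\bar X_t\in I$ be the agent's expected continuation utility if that disclosure occurs at $t$. For $G_{k+1}$-a.e. $t$, the continuation is a delay-proof $(k+1)$-mechanism, so it pays the principal at most $V_{k+1}(\bar X_t)\le\hat V(\bar X_t)$. Her payoff is therefore at most that of the auxiliary mechanism which provides $g_t$ before $\tau$ and the constant $\bar X_\tau$ afterwards.

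The lifetime utility of this auxiliary mechanism is $w(\tau)$, where $w(t)=\int_0^tg\,\dd\rho+e^{-rt}\bar X_t$, and it has mean $y$. Its reward for a first idea at $s$ is $w(s)-\E[w(\tau)\mid\tau>s]$, which is non-negative for $\nu$-a.e. $s$ by delay-proofness. Its reward for later ideas is zero. By Theorem~1$'$, its payoff is at most $V_k(y)$.

\emph{Step 4: property (c).} If the frontier stayed at $\hat F$ forever, then the best payoff from budget $y$ would be $\hat F(y)$. So $V_k-\hat F$ is decreasing, by Lemma~\ref{lem:swap}. If $c>0$, then $\hat F$ and $\hat V$ both have supergradient $p$ at $c$. Any mechanism with budget $y$ then pays at most $p(y-c)$ more than the constant flow $c$, which has budget $c$. So $V_k(y)\le V_k(c)+p(y-c)$.

\emph{Step 5: property (b).} Let $y\ge c$. We may restrict flows in the auxiliary stream to $[c,\ub]$. To see this when $c>0$, subtract $pu$ from both frontiers. This does not change the ranking of mechanisms with budget $y$, and it makes the frontiers constant on $[0,c]$ and decreasing on $[c,\ub]$. Given $x$ with budget $y$, apply Lemma~\ref{lem:close} to $\max\{x,c\}$, with $[c,\ub]$ in place of $I$. Since $\max\{x,c\}$ delivers at least $y$, this can only lower the flow, so the result is no worse than $x$.

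On $[c,\ub]$, the frontiers are $F^k$ and $V_{k+1}$. Replace the latter by the strictly concave function $V^\gamma(u)=V_{k+1}(u)-\gamma u^2$, where $\gamma>0$; this preserves marginal conflict. Take a best mechanism with budget $y$. Let $g_t$ be its flow before $\tau$, and let $X_t=r\int_t^\infty e^{-r(s-t)}g_s\,\dd s$ be the balance. By Jensen's inequality, we may take the flow after $\tau$ to be the constant $X_\tau$.

By Theorems~1$'$ and~2$'$ with $Y=\{y\}$, this mechanism satisfies \eqref{eq:point} for a martingale $M$ with no upward jumps. By \eqref{eq:rep}, $M$ coincides before $\tau$ with a deterministic, continuous and increasing function $\mu$. Thus $g_t$ maximises $F^k(u)-\mu_tu$ for almost every $t$.

Suppose that $\mu$ is constant, equal to $\alpha$, on a proper interval $J$. By \eqref{eq:rep}, $M$ then almost surely does not jump at a first idea in $J$. So $M_\tau=\alpha$ on $\{\tau\in J\}$. By \eqref{eq:point} and right-continuity, $X_\tau$ is the unique maximiser of $V^\gamma(u)-\alpha u$ on this event. Since $X$ is continuous and $G_{k+1}$ is strictly increasing, $X$ is constant on $J$. Hence $g$ equals the constant $X$ almost everywhere on $J$.

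Outside a null set of times, then, $s<t$ implies $g_s\ge g_t$: either $\mu_s<\mu_t$, or $s$ and $t$ lie in one of the countably many maximal intervals on which $\mu$ is constant. So we may take $g$ decreasing.

Now let $F^k$ be piecewise affine. Outside a null set, $g_t$ can be interior to an affine piece of $F^k$ on $[c,\ub]$ only if $\mu_t$ equals the slope of that piece. There are finitely many slopes, so almost every such $t$ lies in an interval on which $\mu$ is constant, where $g_t=X_t$. A decreasing $g$ with $g_t=X_t$ is constant from $t$ onwards. Hence $g$ is almost everywhere the maximum of a constant and a decreasing function whose values are kinks of $F^k$, $c$ or $\ub$.

Let $\mathcal D$ be the set of decreasing functions $\R_+\to[c,\ub]$, restricted to those of this last form if $F^k$ is piecewise affine. By Helly's selection theorem, $\mathcal D$ is compact in $L^1(\rho)$. The payoff and the present value are continuous in $g$, and the perturbation changes payoffs by at most $\gamma\ub^2$. Letting $\gamma\to0$, we obtain a $g\in\mathcal D$ with present value $y$ that attains $V_k(y)$. The set of such $g$ has a closed graph in $y$, so admits a Borel selection.

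Finally, follow $g$ until the next disclosure, at time $t$ say, and then start the $(k+1)$-mechanism from (b) with budget $X_t$. This is possible because $X_t\ge c\ge c_{k+1}$. The result has budget $y$, pays $V_k(y)$, and has the stated form. \qed

\section{Proof of Proposition~\ref{prop:ui}}\label{app:ui}

The function $\psi$ is strictly increasing, strictly convex and continuously differentiable, with $\psi'(0)=0$ and $\psi'(\infty)=\infty$. So $\psi(u+\kappa(\ell))$ is strictly convex in $(u,\ell)$. It follows that $f$ is strictly concave in $u$, and that the maximiser $\ell(w,u)$ is unique and continuous. The first-order condition $w=\psi'(u+\kappa(\ell))\kappa'(\ell)$ shows that $\ell$ increases in $w$ and decreases in $u$.

Consumption is $C(w,u)=\psi(u+\kappa(\ell(w,u)))$, which increases in $w$. By the envelope theorem, $\partial f/\partial u=1-\lambda/\phi'(C(w,u))$, where $1/\phi'(0)=0$. This is bounded and decreasing in $w$, so frontiers are Lipschitz and there is marginal conflict. Theorem~\ref{thm:budget} gives the first claim.

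Let $w_t$ be the best offer by date $t$. By Theorem~\ref{thm:price}(i), $\lambda/\phi'(C_t)$ is the point nearest to $1-M_t$ in the interval
\[
\bigl[\lambda/\phi'(C(w_t,0)),\ \lambda/\phi'(C(w_t,\ub))\bigr],
\]
whose endpoints increase in $w_t$. Between offers, $w_t$ is constant and $M_t$ rises, so $C_t$ and $x_t$ fall and $\ell$ rises. At an offer, $w_t$ weakly rises and $M_t$ weakly falls, so $C_t$ weakly rises. \qed

\end{document}
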